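\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\acc}{\checkmark}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\eqB}{\equiv_{\mathsf B}}

\title{Probabilistic Guarded KAT Modulo Bisimilarity:\\ A Finite Axiomatisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
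\maketitle

\begin{abstract}
The known complete axiomatisation of bisimilarity for Probabilistic Guarded Kleene Algebra with Tests (ProbGKAT) uses an infinite family of rules, the uniqueness axiom. We show that the other axioms are incomplete without it, which answers a question of R\'o\.zowski, Kapp\'e, Kozen, Schmid and Silva. We then replace the whole family by one rule with three premises, and obtain a finite, sound and complete quasi-equational axiomatisation of the full language. Finally, we show that programs ending in a return statement need no additional rule.
\end{abstract}

\section{Introduction}

Two randomised loops can toss different coins and still behave alike. Suppose we want to repeat an action $p$ a random number of times, subject to a test $t$. Here are two programs for this task:
\begin{itemize}
\item \textsf{while flip}$(1/2)$ \textsf{do} (\textsf{if} $t$ \textsf{then} $p$);
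\item \textsf{while flip}$(2/3)$ \textsf{do} (\textsf{if} $t$ \textsf{then} (\textsf{if flip}$(1/2)$ \textsf{then} $p$)).
\end{itemize}
Iterations that perform no action are unobservable. So both programs stop if $t$ fails, and otherwise either stop or perform $p$ and start again, with equal probability. A calculus of probabilistic programs should prove them equal.

ProbGKAT, due to R\'o\.zowski, Kapp\'e, Kozen, Schmid and Silva~\cite{prob}, is such a calculus. It adds probabilistic choice, probabilistic loops and return values to Guarded Kleene Algebra with Tests (GKAT)~\cite{gkat,coeq}. The main theorem of~\cite{prob} axiomatises bisimilarity by a finite list of \emph{base axioms} together with the \emph{uniqueness axiom} (UA). The latter says that a guarded system of equations has at most one solution, and it consists of one rule for each number of unknowns. A proof that uses it may therefore encode an entire bisimulation in a single step. Whether UA can be dropped was left open in~\cite{prob}. Completeness without it was previously known for a skip-free variant of the language~\cite{star}.

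In this paper, we settle that question and give a finite replacement for UA. The difficulty is that systems of equations need not have solutions in the language~\cite{bohm}, so unknowns cannot be eliminated one by one. We instead cover the minimal automaton of a program by overlapping regions that do have solutions, and glue these solutions together. However large the regions are, one gluing step only has to compare three pairs of expressions.

Our results are the following.
\begin{itemize}
\item The base axioms are incomplete as soon as there is one primitive test and one action. They do not equate the two programs above (Theorem~\ref{thm:incomplete}).
\item One further rule, the \emph{balance rule}, makes them complete for all of ProbGKAT (Theorem~\ref{thm:main}). It has three premises, and its shape does not depend on the tests, actions or return values.
\item The base axioms alone are complete for programs that end by returning a value or aborting (Theorem~\ref{thm:closed}).
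\end{itemize}
Section~\ref{sec:syntax} recalls the language and Section~\ref{sec:axioms} presents the axioms. Sections~\ref{sec:incomplete} and~\ref{sec:complete} treat incompleteness and completeness. Related work and open questions follow in Sections~\ref{sec:related} and~\ref{sec:future}. Three inductive or computational lemmas are proved in the appendix.

\section{Syntax and operational semantics}\label{sec:syntax}

\paragraph{Syntax.}
Fix a finite set $\mathsf T$ of primitive tests, and sets $\Act$ of actions and $\Out$ of return values. Tests $b,c$ are Boolean expressions over $\mathsf T$, taken up to Boolean equivalence, and $\At$ is the set of atoms of this Boolean algebra. The set $\Exp$ of expressions is given by
\[
e,f ::= b \mid p\in\Act \mid v\in\Out \mid e+_b f \mid e\oplus_r f \mid e\seq f \mid e^{(b)} \mid e^{[r]} \qquad (r\in[0,1]).
\]
Here $e+_bf$ and $e^{(b)}$ are the conditional and the loop guarded by $b$. Their counterparts $e\oplus_rf$ and $e^{[r]}$ are guarded by a coin of bias $r$. Sequencing binds more tightly than the choices.

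\paragraph{Operational model.}
A \emph{step} over a set $X$ is a family $\mu=(\mu_\alpha)_{\alpha\in\At}$ of finitely supported probability distributions on
\[
\{\acc,\bot\}+\Out+\Act\times X,
\]
where $\acc$ is acceptance and $\bot$ is rejection. We write $\G(X)$ for the set of steps over $X$, and $\delta_d$ for the point distribution at $d$. Let $\mu^-_\alpha$ be $\mu_\alpha$ with its mass on $\acc$ removed. Steps compose by
\[
(\mu\lhd\nu)_\alpha=\mu^-_\alpha+\mu_\alpha(\acc)\,\nu_\alpha .
\]
This operation is associative, and its unit is the step $\mathbf 1$ that is $\delta_\acc$ at every atom.

An \emph{automaton} is a map $\gamma\colon X\to\G(X)$. Two steps \emph{agree modulo} an equivalence $\theta$ on $X$ if they become equal when states are replaced by their $\theta$-classes. The equivalence is a \emph{bisimulation} if related states have steps that agree modulo it. Bisimilarity $\sim$ is the largest such equivalence.

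\paragraph{Derivatives.}
For $\mu\in\G(\Exp)$, let $\mu\cdot f$ be the result of replacing each outcome $(p,x)$ by $(p,x\seq f)$. Expressions form an automaton $\partial\colon\Exp\to\G(\Exp)$. The distribution $(\partial b)_\alpha$ is $\delta_\acc$ if $\alpha\le b$ and $\delta_\bot$ otherwise. The distribution $\partial(e+_bf)_\alpha$ is $(\partial e)_\alpha$ if $\alpha\le b$ and $(\partial f)_\alpha$ otherwise. Further,
\[
(\partial v)_\alpha=\delta_v,\quad (\partial p)_\alpha=\delta_{(p,1)},\quad
\partial(e\oplus_rf)=r\,\partial e+(1-r)\,\partial f,\quad
\partial(e\seq f)=(\partial e\cdot f)\lhd\partial f .
\]
Put $\E(e)_\alpha=(\partial e)_\alpha(\acc)$, and write $\E(e)=0$ if this vanishes at every atom. For a loop $\ell=e^{[r]}$, let $\rho=r$. For $\ell=e^{(b)}$, let $\rho=1$ if $\alpha\le b$ and $\rho=0$ otherwise. Then
\[
(\partial\ell)_\alpha=\frac{(1-\rho)\,\delta_\acc+\rho\,(\partial e\cdot\ell)^-_\alpha}{1-\rho\,\E(e)_\alpha},
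\]
or $\delta_\bot$ if the denominator is zero.

We write $\langle e\rangle$ for the automaton of states reachable from $e$. Its states lie in $\{e\}\cup\Der(e)$, where the finite set $\Der(e)$ is defined by
\begin{gather*}
\Der(b)=\Der(v)=\emptyset,\qquad \Der(p)=\{1\},\qquad \Der(e+_bf)=\Der(e\oplus_rf)=\Der(e)\cup\Der(f),\\
\Der(e\seq f)=\{x\seq f\mid x\in\Der(e)\}\cup\Der(f),\qquad \Der(\ell)=\{x\seq\ell\mid x\in\Der(e)\}
\end{gather*}
for a loop $\ell$ with body $e$. Indeed, structural induction shows that $\partial e$, and $\partial x$ for each $x\in\Der(e)$, are steps over $\Der(e)$.

\section{Axiomatisation}\label{sec:axioms}

\begin{table}[t]
\small\centering
$\begin{array}{ll@{\qquad}ll}
\text{G1}& e+_be\equiv e & \text{P1}& e\oplus_re\equiv e\\
\text{G2}& e+_bf\equiv b\seq e+_bf & \text{P2}& e\oplus_1f\equiv e\\
\text{G3}& e+_bf\equiv f+_{\bar b}e & \text{P3}& e\oplus_rf\equiv f\oplus_{1-r}e\\
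\text{G4}& (e+_bf)+_cg\equiv e+_{bc}(f+_cg) & \text{P4}& (e\oplus_rf)\oplus_qg\equiv e\oplus_{rq}(f\oplus_{\frac{(1-r)q}{1-rq}}g)\\
\text{S1}& 1\seq e\equiv e & \text{S5}& (e+_bf)\seq g\equiv e\seq g+_bf\seq g\\
\text{S2}& e\seq 1\equiv e & \text{S6}& (e\oplus_rf)\seq g\equiv e\seq g\oplus_rf\seq g\\
\text{S3}& (e\seq f)\seq g\equiv e\seq(f\seq g) & \text{S7}& v\seq e\equiv v\\
\text{S4}& 0\seq e\equiv 0 & \text{S8}& b\seq c\equiv bc\\
\text{L1}& e^{(b)}\equiv e\seq e^{(b)}+_b1 & \text{L3}& (e+_c1)^{(b)}\equiv(c\seq e)^{(b)}\\
\text{L2}& e^{[r]}\equiv e\seq e^{[r]}\oplus_r1 & \text{L4}& e^{(1)}\equiv e^{[1]}\\[1ex]
\text{D}& \multicolumn{3}{l}{e\oplus_r(f+_bg)\equiv(e\oplus_rf)+_b(e\oplus_rg)}\\
\text{L5}& \multicolumn{3}{l}{e\equiv(f\oplus_q1)+_cg,\ q>0\ \Longrightarrow\ c\seq e^{(b)}\equiv c\seq(f\seq e^{(b)}+_b1)}\\
\text{L6}& \multicolumn{3}{l}{e\equiv(f\oplus_q1)+_cg\ \Longrightarrow\ c\seq e^{[r]}\equiv c\seq(f\seq e^{[r]}\oplus_{\frac{rq}{1-r(1-q)}}1)}\\
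\text{F1}& \multicolumn{3}{l}{g\equiv e\seq g+_bf,\ \E(e)=0\ \Longrightarrow\ g\equiv e^{(b)}\seq f}\\
\text{F2}& \multicolumn{3}{l}{g\equiv e\seq g\oplus_rf,\ \E(e)=0\ \Longrightarrow\ g\equiv e^{[r]}\seq f}
\end{array}$
\caption{The base axioms of~\cite{prob}. Denominators must be non-zero.}\label{tab}
\end{table}

\paragraph{The base axioms.}
Let $\equiv$ be the least congruence that satisfies Table~\ref{tab}. For $\mu\in\G(X)$, $s\colon X\to\Exp$ and $k\in\Exp$, define the expression $\mu[s,k]$ as follows. It branches on the atom $\alpha$, then chooses an outcome according to $\mu_\alpha$. It reads the outcomes $\acc$, $\bot$, $v$ and $(p,x)$ as $k$, $0$, $v$ and $p\seq s(x)$ respectively. We abbreviate $\mu[s,1]$ to $\mu[s]$, and write $s\seq h$ for the map $x\mapsto s(x)\seq h$.

We use the following results of~\cite{prob}, but not its completeness theorem.

\begin{fact}[{\cite[Sections 4 and 5, and the appendix]{prob}}]\label{fact}\leavevmode
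\begin{enumerate}
\item Bisimilarity is a congruence on $\Exp$ and satisfies all axioms and rules of Table~\ref{tab}.
\item Let $\sim_0$ be the full relation, and let $e\sim_{n+1}f$ mean that $\partial e$ and $\partial f$ agree modulo $\sim_n$. Each $\sim_n$ is a congruence, and their intersection is $\sim$.
\item (Fundamental theorem.) $e\equiv(\partial e)[\mathrm{id}]$ for all $e$. Up to $\equiv$, the guarded and convex sums in such an expression can be reordered, and equal summands of a convex sum can be merged.
\end{enumerate}
\end{fact}

Call an equivalence on $\Exp$ \emph{compatible} if it contains $\equiv$ and is preserved by sequencing and both choices. By Fact~\ref{fact}(3), every compatible $\theta$ satisfies
\begin{equation}\label{eq:step}
\text{if $\partial e$ and $\partial f$ agree modulo $\theta$, then $e\mathrel\theta f$.}
\end{equation}
Comparing derivatives, with the help of S1 and S3, gives two laws that we use throughout:
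\begin{equation}\label{eq:laws}
\mu[s,k]\seq h\equiv\mu[s\seq h,\,k\seq h],\qquad\qquad(\mu\lhd\nu)[s,k]\equiv\mu[s,\nu[s,k]].
\end{equation}
We also need loops whose exit probability varies with the atom.

\begin{lemma}\label{lem:loop}
For all $\mu\in\G(X)$ and $g\colon X\to\Exp$, there is $\lambda\in\Exp$ with $\lambda\equiv\mu[g\seq\lambda]$.
\end{lemma}

\paragraph{The balance rule.}
Given expressions $g_{ij},h_{ij}$ for $i,j\in\{1,2,3\}$, and triples $\vec x,\vec y$ of expressions, write
\[
\Sigma_i(\vec x,\vec y)=\bigoplus_{j=1}^3\tfrac13\cdot\bigl(g_{ij}\seq x_j\oplus_{1/2}h_{ij}\seq y_j\bigr)
\]
for the uniform choice between six terms. The balance rule is
\[
\frac{x_i\oplus_r\Sigma_i(\vec x,\vec y)\ \equiv\ y_i\oplus_r\Sigma_i(\vec y,\vec x)\quad(i=1,2,3)}{x_1\equiv y_1}
\qquad r>0,\quad\E(g_{ij})=\E(h_{ij})=0.\tag{B}
\]
Renumbering gives the conclusions $x_2\equiv y_2$ and $x_3\equiv y_3$ as well. Informally, the premises express each difference $x_i-y_i$ as a linear combination of differences that only appear after an action. The coefficients may have either sign.

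Let $\eqB$ be the least congruence that satisfies Table~\ref{tab} and B. This is a finite axiomatisation in the same sense as Table~\ref{tab}: there are finitely many rules, each with a fixed number of premises and of metavariables for expressions, tests and probabilities.

\begin{theorem}[Soundness]\label{thm:sound}
If $e\eqB f$, then $e\sim f$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact}(1), it suffices to check that $\sim$ satisfies B. Assume the premises hold for $\sim$, and suppose inductively that $x_j\sim_ny_j$ for all $j$. If $\E(g)=0$, then $\partial(g\seq x)=\partial g\cdot x$, so $g\seq x_j\sim_{n+1}g\seq y_j$. Thus the derivatives of $\Sigma_i(\vec x,\vec y)$ and $\Sigma_i(\vec y,\vec x)$ agree modulo $\sim_n$. So do the derivatives of the two sides of the $i$-th premise. Subtracting and dividing by $r$ gives $x_i\sim_{n+1}y_i$. Now use Fact~\ref{fact}(2).
\end{proof}

\paragraph{An example derivation.}
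The programs of the introduction are
\[
\ell_1=(p+_t1)^{[1/2]}\qquad\text{and}\qquad\ell_2=\bigl((p\oplus_{1/2}1)+_t1\bigr)^{[2/3]}.
\]
By~\eqref{eq:step}, both satisfy $\ell_i\equiv(p\seq\ell_i\oplus_{1/2}1)+_t1$. With $h=p+_t0$, another use of~\eqref{eq:step} gives
\[
\ell_1\oplus_{1/2}(0\oplus_{1/2}h\seq\ell_2)\equiv\ell_2\oplus_{1/2}(0\oplus_{1/2}h\seq\ell_1).
\]
Up to S4 and P1, this is the premise of B with $x_j=\ell_1$, $y_j=\ell_2$, $g_{ij}=0$ and $h_{ij}=h$. Hence $\ell_1\eqB\ell_2$.

\paragraph{Coinduction on three pairs.}
We will use B only through the next lemma. The chains witnessing $\simeq$ in it may be arbitrarily long. Their intermediate terms cancel in a convex sum, which is why a rule of fixed size is enough.

\begin{lemma}\label{lem:three}
Let $(u_j,u'_j)$, for $j=1,2,3$, be pairs of expressions. Let $\simeq$ be the least equivalence containing $\eqB$ and all pairs $(g\seq u_j,\,g\seq u'_j)$ with $g\in\Exp$. Suppose that for each $i$,
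\[
u_i\eqB\mu_i[s_i,k_i]\qquad\text{and}\qquad u_i'\eqB\mu_i[s_i',k_i],\qquad\text{where $s_i\simeq s_i'$ pointwise.}
\]
Then $u_i\eqB u_i'$ for all $i$, and so $\simeq$ equals $\eqB$.
\end{lemma}
\begin{proof}
We may assume that $u_i=\mu_i[s_i,k_i]$ and $u'_i=\mu_i[s'_i,k_i]$. Let $|u|_\alpha$ be $(\partial u)_\alpha$ with successors taken modulo $\eqB$, viewed as a vector in the real vector space on outcomes. Then $|u_i|_\alpha-|u_i'|_\alpha$ is a linear combination of vectors $(p,s_i(x))-(p,s'_i(x))$. Each of these telescopes along a chain witnessing $s_i(x)\simeq s_i'(x)$. So there are finitely supported non-negative weights $P_{ij\alpha},Q_{ij\alpha}$ on $\Act\times\Exp$ with
\[
|u_i|_\alpha-|u'_i|_\alpha=\sum_j\sum_{(p,g)}\bigl(P_{ij\alpha}(p,g)-Q_{ij\alpha}(p,g)\bigr)\bigl((p,g\seq u_j)-(p,g\seq u'_j)\bigr).
\]
Let $m>0$ bound the total weight of every $P_{ij\alpha}$ and $Q_{ij\alpha}$. Let $g_{ij}=\nu[\mathrm{id}]$, where $\nu_\alpha$ is $Q_{ij\alpha}/m$ with the remaining mass put on $\bot$. Define $h_{ij}$ from $P$ in the same way. Then $\E(g_{ij})=\E(h_{ij})=0$, and the equation above becomes
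\[
|u_i|_\alpha+m\sum_j\bigl(|g_{ij}\seq u_j|_\alpha+|h_{ij}\seq u'_j|_\alpha\bigr)
=|u'_i|_\alpha+m\sum_j\bigl(|g_{ij}\seq u'_j|_\alpha+|h_{ij}\seq u_j|_\alpha\bigr).
\]
Multiply by $r=1/(1+6m)$. By~\eqref{eq:step}, the premises of B hold for $\vec x=\vec u$ and $\vec y=\vec u'$.
\end{proof}

\section{Incompleteness of the base axioms}\label{sec:incomplete}

Rule F1 recognises loops that exit with probability $0$ or $1$, and F2 recognises loops that exit with the same probability at every atom. The loop $\ell_1$ is of neither kind. We show that no derivation can change the bias of its coin.

Fix $t\in\mathsf T$, $p\in\Act$, and atoms $\alpha\le t$ and $\beta\le\bar t$. Call $e$ \emph{tame} if $(\partial e)_\alpha$ is supported on $\acc$ and on pairs $(p,x)$ with $x\sim\ell_1$. Call $e$ \emph{relevant} if $e\seq k$ is tame for some $k$. Both properties are invariant under $\sim$, and $\ell_1$ has both.

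\begin{lemma}\label{lem:relevant}\leavevmode
\begin{enumerate}
\item If $e\seq f$ is relevant, so are $e$ and $f$. If a choice is relevant, so is each branch taken with positive probability at $\alpha$. If $e^{[r]}$ is relevant and $r>0$, so is $e$.
\item If $e^{(b)}$ is relevant, then $\alpha\not\le b$.
\item Let $g$ be relevant and $\E(e)=0$. If $g\sim e\seq g+_bf$, then $\alpha\not\le b$. If $g\sim e\seq g\oplus_rf$, then $r=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show:
\begin{quote}
($*$) If $e\seq k$ is tame, so is $k$. If also $\E(e)_\alpha<1$, then $\E(k)_\alpha>0$ and $\E(k)_\beta=1$.
\end{quote}
If $\E(e)_\alpha=1$, then $(\partial k)_\alpha=\partial(e\seq k)_\alpha$. Otherwise $e$ has a transition at $\alpha$ to some $e'$ with $e'\seq k\sim\ell_1$. Then $\E(e')_\alpha\E(k)_\alpha=\frac12$ and $\E(e')_\beta\E(k)_\beta=1$, which gives the two claims about $\E(k)$. It also gives $\E(e')_\alpha>0$, so the support of $(\partial k)_\alpha$ lies in that of $\partial(e'\seq k)_\alpha$. Hence $k$ is tame.

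(1) Use ($*$) and S3 for sequencing, S5 and S6 for the choices, and L2 for the loop.

(2) Suppose $\alpha\le b$ and $e^{(b)}\seq k$ is tame. Since $\E(e^{(b)})_\alpha=0$, the loop has a successor $e'\seq e^{(b)}$ with $e'\seq e^{(b)}\seq k\sim\ell_1$. At $\alpha$, the left side accepts with probability $0$ and the right side with probability $\frac12$, a contradiction.

(3) Let $g\seq k$ be tame, and suppose $\alpha\le b$, respectively $r>0$. Then $e\seq(g\seq k)$ is tame, so ($*$) gives $\E(g)_\alpha>0$ and $\E(g)_\beta=1$. But $\E(g)_\alpha=0$ in the first case, and $\E(g)_\beta\le1-r$ in the second.
\end{proof}

Define a finite set $\Lambda(e)$ of biases by recursion. It is empty for tests, actions, return values and guarded loops. For a choice, it is the union over the branches taken with positive probability at $\alpha$. Finally,
\[
\Lambda(e\seq f)=\Lambda(e)\cup\Lambda(f),\qquad
\Lambda(e^{[r]})=\begin{cases}\Lambda(e)\cup\{r\}&\text{if $r>0$ and $\E(e)_\alpha<1$,}\\ \emptyset&\text{otherwise.}\end{cases}
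\]

\begin{lemma}\label{lem:invariant}
If $e\equiv f$ and $e$ is relevant, then $\Lambda(e)=\Lambda(f)$.
\end{lemma}

\begin{theorem}[Incompleteness]\label{thm:incomplete}
If $\mathsf T$ and $\Act$ are non-empty, then $\equiv$ is strictly contained in $\sim$. Specifically, $\ell_1\sim\ell_2$ but $\ell_1\not\equiv\ell_2$.
\end{theorem}
\begin{proof}
We derived $\ell_1\eqB\ell_2$ above, so $\ell_1\sim\ell_2$. On the other hand, $\Lambda(\ell_1)=\{1/2\}$ and $\Lambda(\ell_2)=\{2/3\}$, so Lemma~\ref{lem:invariant} applies.
\end{proof}

\section{Completeness}\label{sec:complete}

Call an expression $m$ \emph{closed} if $m\seq0\equiv m$. Examples are $e\seq0$ and $e\seq v$, for any $e$. If $m$ is closed, then $\E(m)=0$, $m\seq h\equiv m$, and $h\seq m$ is closed for every $h$. Define
\[
e\approx f\quad\text{iff}\quad e\sim f\ \text{ and }\ e\seq m\equiv f\seq m\text{ for all closed }m .
\]
This relation is compatible, by S3, S5 and S6.

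We prove both completeness theorems together. Throughout this section, $\doteq$ stands for either $\eqB$ or $\approx$. Both are compatible and contained in $\sim$, and our goal is to show that each equals $\sim$. The two arguments differ only where we say so.

\paragraph{Solutions.}
A \emph{solution} of an automaton $(X,\gamma)$ is a map $f\colon X\to\Exp$ with $f(x)\doteq\gamma(x)[f]$ for all $x$. An automaton is \emph{simple} if distinct states are never bisimilar.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $(X,\gamma)$ be either $\langle e\rangle$ for some $e$, or a finite simple automaton that has a solution. Let $D\subseteq X$, $k\in\Exp$ and $s,s'\colon X\to\Exp$. Suppose that
\[
s(x)\doteq\gamma(x)[s,k]\ \text{ and }\ s'(x)\doteq\gamma(x)[s',k]\quad(x\in D),\qquad s(x)\doteq s'(x)\quad(x\notin D).
\]
If $D=X$, or if $\doteq$ is $\approx$, then $s\doteq s'$ pointwise.
\end{lemma}

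What remains is existence: we must solve the minimal automaton of an expression.

\paragraph{Regions.}
Let $Z=\Exp/{\sim}$, and write $[e]$ for the class of $e$. This is a simple automaton, and every step over $Z$ is the step of exactly one state. We therefore identify $Z$ with $\G(Z)$. For $K\in Z$, the behaviour $e\seq K\in Z$ is well defined.

Let $R\subseteq Z$ be finite. We say that $L\in Z$ \emph{factors through} $(R,K)$ if $L=\mu\lhd K$ for some $\mu\in\G(R)$.

\begin{definition}
The pair $(R,K)$ is a \emph{region} if there is an automaton $\gamma\colon R\to\G(R)$ that has a solution and satisfies $c=\gamma(c)\lhd K$ for all $c\in R$.
\end{definition}

So a region is a set of behaviours that can be programmed, up to a common exit $K$. Any such $(R,\gamma)$ is simple. Indeed, a bisimulation on it, extended by the identity, is a bisimulation on $Z$ and hence trivial.

\begin{definition}
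The \emph{constructible} pairs are generated by three rules.
\begin{description}
\item[R0] $(\emptyset,K)$ and $(\{K\},K)$ are constructible.
\item[R1] If $(R,L)$ is constructible and $L$ factors through $(R,K)$, then $(R,K)$ is constructible.
\item[R2] If $(U,L)$ and $(W,K)$ are constructible and $L$ factors through $(W,K)$, then $(U\cup W,K)$ is constructible.
\end{description}
\end{definition}

\begin{lemma}\label{lem:construct}
Let $R_e(K)=\{x\seq K\mid x\in\Der(e)\}$. Then $(R_e(K),K)$ is constructible for all $e$ and $K$.
\end{lemma}
\begin{proof}
We use induction on $e$. Since $\partial e\in\G(\Der(e))$, the behaviour $e\seq K$ always factors through $(R_e(K),K)$. Tests, return values and actions are covered by R0. Choices are covered by R2 with $L=K$. For sequencing, $R_{f\seq h}(K)=R_f(h\seq K)\cup R_h(K)$, and R2 applies with $L=h\seq K$. For a loop $\ell$ with body $f$, we have $R_\ell(K)=R_f(\ell\seq K)$, and R1 applies with $L=\ell\seq K$.
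\end{proof}

\begin{lemma}\label{lem:wrap}
If $(R,L)$ is a region and $L$ factors through $(R,K)$, then $(R,K)$ is a region.
\end{lemma}
\begin{proof}
Let $\gamma$ and its solution $f$ witness that $(R,L)$ is a region, and let $L=\mu\lhd K$. Then $c=(\gamma(c)\lhd\mu)\lhd K$. Lemma~\ref{lem:loop} gives $\lambda\equiv\mu[f\seq\lambda]$. By~\eqref{eq:laws},
\[
f(c)\seq\lambda\doteq\gamma(c)[f\seq\lambda,\lambda]\equiv(\gamma(c)\lhd\mu)[f\seq\lambda].
\]
So $f\seq\lambda$ is a solution of the automaton $c\mapsto\gamma(c)\lhd\mu$.
\end{proof}

\begin{proposition}[Gluing]\label{prop:glue}
Every constructible pair is a region.
\end{proposition}

We prove this by induction on the height of the construction. The pair $(\emptyset,K)$ is trivially a region. For $(\{K\},K)$, take $\gamma(K)=\mathbf 1$, with solution $1$. Rule R1 is Lemma~\ref{lem:wrap}. The next three paragraphs deal with R2.

\paragraph{Setting up the union.}
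Fix $(U,L)$ and $(W,K)$ as in R2, and let $V=U\cup W$. A \emph{piece} is either $(W,K)$ or a pair occurring in the construction of $(U,L)$. By the induction hypothesis, all pieces are regions. If $(R,L_R)$ is a piece, then $R\subseteq V$ and $L_R$ factors through $(V,K)$. This holds because, in R1 and R2, the exit of each premise factors through the conclusion, and factorisations compose. Consequently every $c\in V$ factors through $(V,K)$ too.

Call an atom $\alpha$ \emph{internal} if $K_\alpha$ is supported on $\{\bot\}+\Out+\Act\times V$, and \emph{external} otherwise. If $M$ factors through $(V,K)$, there is exactly one $M^\flat\in\G(V)$ such that
\[
M=M^\flat\lhd K\qquad\text{and}\qquad M^\flat_\alpha(\acc)=0\text{ for all internal }\alpha .
\]
At an internal atom, we must and can take $M^\flat_\alpha=M_\alpha$. At an external atom, some outcome $d$ outside $\{\bot\}+\Out+\Act\times V$ has $K_\alpha(d)>0$. Then $M_\alpha(d)=M^\flat_\alpha(\acc)K_\alpha(d)$ determines $M^\flat_\alpha(\acc)$, and the rest of $M^\flat_\alpha$ follows by subtraction. In particular, $K^\flat_\alpha=\delta_\acc$ at external atoms.

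A \emph{valuation} is a map $s\colon V\to\Exp$. It \emph{solves} a set $R\subseteq V$ if $s(c)\doteq c^\flat[s]$ for all $c\in R$. To show that $(V,K)$ is a region, it suffices to find a valuation that solves $V$.

\begin{lemma}\label{lem:piece}
For each piece $(R,L_R)$ there are $f_R\colon R\to\Exp$ and $N_R\in\G(V\setminus R)$ with the following properties.
\begin{enumerate}
\item A valuation $s$ solves $R$ if and only if $s(c)\doteq f_R(c)\seq N_R[s]$ for all $c\in R$.
\item For the piece $(W,K)$, the step $N_W$ is $\delta_\acc$ at external atoms.
\item If $\doteq$ is $\approx$, then two valuations that solve some $D\subseteq R$ and agree outside $D$ agree everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $L_R^\flat=\nu\lhd N_R$ as follows. The distribution $\nu_\alpha$ keeps the mass that $(L_R^\flat)_\alpha$ has on $\Act\times R$, and puts the rest on $\acc$. The distribution $(N_R)_\alpha$ is that rest, normalised, or $\delta_\bot$ if there is none. This gives (2).

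Since $L_R=\nu\lhd(N_R\lhd K)$, Lemma~\ref{lem:wrap} shows that $(R,N_R\lhd K)$ is a region, say by $\gamma$ with solution $f_R$. The step $N_R$ has no mass on $\acc$ at internal atoms, so $c^\flat=\gamma(c)\lhd N_R$ for $c\in R$. By~\eqref{eq:laws}, the equation $s(c)\doteq c^\flat[s]$ is therefore equivalent to
\[
s(c)\doteq\gamma(c)[s,k],\qquad\text{where }k=N_R[s].
\]
The map $f_R\seq k$ satisfies these equations on $R$, so (1) follows from Lemma~\ref{lem:unique}. In (3), the two valuations agree outside $R$. They thus have the same $k$ up to $\approx$, and Lemma~\ref{lem:unique} applies again.
\end{proof}

Fix one choice of $f_R,N_R$ for each set $R$ that occurs in a piece, using $(W,K)$ for $W$. For a valuation $g$, let $\ext_R(g)$ be $g$ with its values on $R$ replaced by $f_R\seq N_R[g]$. Since $N_R$ mentions no state of $R$, the valuation $\ext_R(g)$ solves $R$.

Given $R$ and $g$, we now make the following construction. Let $\hat g$ be $g$ with its values on $W$ replaced by $f_W$, and put
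\begin{equation}\label{eq:pi}
\pi=\ext_R(\hat g).
\end{equation}
Then $\pi$ solves $R$, equals $f_W$ on $W\setminus R$, and equals $g$ outside $W\cup R$. Moreover,
\begin{equation}\label{eq:head}
\text{if $y\doteq N_W[s]$ for some valuation $s$, then $\pi\seq y$ solves $R$.}
\end{equation}
Indeed, $c^\flat$ can accept only at external atoms, and there $(\partial y)_\alpha=\delta_\acc$. So for $c\in R$ we have $\pi(c)\seq y\doteq c^\flat[\pi\seq y,y]\equiv c^\flat[\pi\seq y]$.

\begin{lemma}\label{lem:two}
For each set $R$ of a piece and each valuation $g$, there are valuations $z$ solving $W$ and $w$ solving $R$ that agree outside $W\cap R$. Outside $W\cup R$, we have $z\doteq g\seq N_W[z]$.
\end{lemma}
\begin{proof}
Take $\pi$ as in~\eqref{eq:pi}. By Lemma~\ref{lem:loop}, there is $y$ with $y\equiv N_W[\pi\seq y]$. Let $w=\pi\seq y$, which solves $R$ by~\eqref{eq:head}. Let $z=\ext_W(w)$. Then $z=w$ outside $W$, so $N_W[z]=N_W[w]\equiv y$. On $W\setminus R$, both valuations are $f_W\seq y$ up to $\equiv$. Outside $W\cup R$, both are $g\seq y$.
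\end{proof}

\paragraph{Gluing for $\approx$.}
Apply Lemma~\ref{lem:two} with $R=U$ and any $g$. Both $z$ and $w$ solve $D=W\cap U$, and they agree outside $D$. By Lemma~\ref{lem:piece}(3), they agree everywhere. Hence $z$ solves $W\cup U=V$, as required.

\paragraph{Gluing for $\eqB$.}
Here Lemma~\ref{lem:piece}(3) is not available. We instead attach $U$ to $W$ gradually, following the construction of $U$. The arbitrary valuation $g$ in the next lemma stands for the part not yet attached.

\begin{lemma}\label{lem:attach}
Let $\doteq$ be $\eqB$, and let $(R,L_R)$ occur in the construction of $(U,L)$. For every valuation $g$, there is a valuation $s$ that solves $W\cup R$ and satisfies $s\doteq g\seq N_W[s]$ outside $W\cup R$.
\end{lemma}
\begin{proof}
We use induction on the construction of $(R,L_R)$. For R0, take $s=z$ from Lemma~\ref{lem:two}. This works because $R$ has at most one element: either $R\subseteq W$, or $R\cap W=\emptyset$ and $z\doteq w$ everywhere. For R1, the set $R$ does not change, and the statement depends only on this set.

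For R2, write $R=R_1\cup R_2$, and take $\pi$ as in~\eqref{eq:pi}. Apply the induction hypothesis to $R_1$ and to $R_2$, both times with $\pi$ in the role of $g$. This gives valuations $s_1,s_2$. Put $y_i=N_W[s_i]$, so that
\[
s_i\text{ solves }W\cup R_i,\qquad s_i\doteq\pi\seq y_i\text{ outside }W\cup R_i .
\]
Let $w=\pi\seq y_1$. By~\eqref{eq:head}, it solves $R$, and hence both $R_1$ and $R_2$. Consider the three pairs
\[
\bigl(N_W[s_1],\,N_W[s_2]\bigr),\qquad\bigl(N_{R_1}[s_1],\,N_{R_1}[w]\bigr),\qquad\bigl(N_{R_2}[s_2],\,N_{R_2}[w]\bigr),
\]
and let $\simeq$ be the equivalence they generate as in Lemma~\ref{lem:three}. The first pair is $(y_1,y_2)$.

We claim that $s_i(c)\simeq w(c)$ for all $c\in V$ and $i\in\{1,2\}$. Let $j$ be the other index. We distinguish four exhaustive cases, using Lemma~\ref{lem:piece}(1).
\begin{itemize}
\item If $c\in R_i$, then $s_i(c)\doteq f_{R_i}(c)\seq N_{R_i}[s_i]\simeq f_{R_i}(c)\seq N_{R_i}[w]\doteq w(c)$.
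\item If $c\notin W\cup R_i$, then $s_i(c)\doteq\pi(c)\seq y_i\simeq w(c)$.
\item If $c\in W\setminus R$, then $s_i(c)\doteq f_W(c)\seq y_i=\pi(c)\seq y_i\simeq w(c)$.
\item If $c\in W\cap R_j$, then $s_i(c)\doteq f_W(c)\seq y_i\simeq f_W(c)\seq y_j\doteq s_j(c)$. Now $s_j(c)\simeq w(c)$ by the first case.
\end{itemize}
So each of the three pairs consists of a single step, evaluated at two valuations that are pointwise related by $\simeq$. By Lemma~\ref{lem:three}, $\simeq$ equals $\doteq$. Hence $s_1\doteq w\doteq s_2$, and $s_1$ solves $W\cup R_1\cup R_2$. Outside $W\cup R$, we have $s_1\doteq\pi\seq y_1=g\seq N_W[s_1]$.
\end{proof}

Taking $R=U$ gives a valuation that solves $V$. This finishes the proof of Proposition~\ref{prop:glue} for both relations.

\paragraph{The completeness theorems.}
We can now assemble the parts.

\begin{proposition}\label{prop:all}
If $e\sim e'$, then $e\doteq e'$.
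\end{proposition}
\begin{proof}
If $\Act$ is empty, then $\partial e=\partial e'$ and~\eqref{eq:step} applies. Otherwise pick $p\in\Act$ and let $R=R_{p\seq e}([1])$, which contains $[1\seq e]=[e]$. By Lemma~\ref{lem:construct} and Proposition~\ref{prop:glue}, $(R,[1])$ is a region. Since $[1]$ is the unit $\mathbf 1$ of $\lhd$, this says that $R$ is a subautomaton of $Z$ with a solution $f$.

The map $x\mapsto f([x])$ is then a solution of $\langle e\rangle$. So is the inclusion of $\langle e\rangle$ in $\Exp$, by the fundamental theorem. Lemma~\ref{lem:unique} gives $e\doteq f([e])$. In the same way, $e'\doteq f([e'])$, and $[e']=[e]$.
\end{proof}

\begin{theorem}[Finite completeness]\label{thm:main}
For all $e,f\in\Exp$, we have $e\sim f$ if and only if $e\eqB f$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:sound} with Proposition~\ref{prop:all} for $\eqB$.
\end{proof}

\begin{theorem}[Completeness of the base axioms for closed programs]\label{thm:closed}
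If $e\sim f$, then $e\seq m\equiv f\seq m$ for every closed $m$. In particular, closed expressions are bisimilar if and only if they are related by $\equiv$.
\end{theorem}
\begin{proof}
The first claim is Proposition~\ref{prop:all} for $\approx$. If $e$ and $f$ are closed and bisimilar, it gives $e\equiv e\seq0\equiv f\seq0\equiv f$. The converse is Fact~\ref{fact}(1).
\end{proof}

\begin{corollary}
If $v\in\Out$ occurs in neither $e$ nor $f$, then $e\sim f$ if and only if $e\seq v\equiv f\seq v$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:closed}. For the other, note that $\langle e\seq v\rangle$ is $\langle e\rangle$ with $\acc$ renamed to the unused outcome $v$, and likewise for $f$. So $e\seq v\sim f\seq v$ implies $e\sim f$.
\end{proof}

For instance, the base axioms prove $\ell_1\seq v\equiv\ell_2\seq v$, although they do not prove $\ell_1\equiv\ell_2$.

\section{Related work}\label{sec:related}

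The language, the base axioms, the fundamental theorem and the approximants $\sim_n$ are all from~\cite{prob}. The fixpoint rules descend from Salomaa~\cite{salomaa} and Milner~\cite{milner}, and UA from the recursive specification principle of Bergstra and Klop~\cite{rsp}. The completeness theorems for GKAT in~\cite{gkat,coeq} also use UA, and weighted GKAT~\cite{weighted} follows the same route. A recent thesis~\cite{thesis} works towards completeness of the finite GKAT system. Our counterexample relies on probabilities and says nothing about that system.

The closest earlier result is due to Kapp\'e and Schmid~\cite{star}. They prove completeness without UA for a class of skip-free calculi that includes a variant of ProbGKAT, generalising~\cite{onefree,skipfree}. Their proof rests on a class of solvable automata that is closed under homomorphic images. We take over the overall plan of these papers, which is to solve the minimal automaton and pull the solution back by uniqueness. Our existence argument is different, and it allows skip and arbitrary loop bodies.

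For regular expressions with $1$, Grabmayer~\cite{cryst} proved Milner's axioms complete by analysing ``twin-crystals'', the components that resist being collapsed. Overlapping regions play a comparable role here. Lemma~\ref{lem:three} is a form of bisimulation up to context and equivalence~\cite{upto,hkc}, restricted to three generating pairs.

CF-GKAT~\cite{cf} avoids the infinite scheme in another way. It extends deterministic GKAT with labels and jumps, so that systems of equations become part of the judgements. Our axiomatisation leaves the syntax and the judgements of ProbGKAT unchanged.

\section{Conclusion and Future Work}\label{sec:future}

The uniqueness axiom cannot simply be deleted from ProbGKAT, but one rule on three pairs of expressions can take its place. For programs that end in a return statement, it can be deleted outright.

We have not shown that three pairs are necessary. The counterexample of Section~\ref{sec:incomplete} is already resolved by B with a single pair, and also by UA with a single unknown. This paper therefore does not decide whether a one-pair or two-pair balance rule is complete, or whether UA with a bounded number of unknowns suffices for ProbGKAT. Another question is whether gluing extends to weighted GKAT. Our proof subtracts and normalises probabilities, so the weights would have to support similar operations.

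\begin{thebibliography}{99}\small
\bibitem{rsp} J.~A. Bergstra and J.~W. Klop. Verification of an alternating bit protocol by means of process algebra. In \emph{Mathematical Methods of Specification and Synthesis of Software Systems}, 1985.
\bibitem{hkc} F.~Bonchi and D.~Pous. Checking NFA equivalence with bisimulations up to congruence. In \emph{POPL}, 2013.
\bibitem{thesis} Bucknell University Honors Thesis 754, 2026. \url{https://digitalcommons.bucknell.edu/honors_theses/754}.
\bibitem{cryst} C.~Grabmayer. Milner's proof system for regular expressions modulo bisimilarity is complete. In \emph{LICS}, 2022.
\bibitem{onefree} C.~Grabmayer and W.~Fokkink. A complete proof system for 1-free regular expressions modulo bisimilarity. In \emph{LICS}, 2020.
\bibitem{star} T.~Kapp\'e and T.~Schmid. A general completeness theorem for skip-free star algebras. In \emph{FoSSaCS}, 2025. arXiv:2501.15325.
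\bibitem{skipfree} T.~Kapp\'e, T.~Schmid and A.~Silva. A complete inference system for skip-free guarded Kleene algebra with tests. In \emph{ESOP}, 2023.
\bibitem{bohm} D.~Kozen and W.-L.~D. Tseng. The B\"ohm--Jacopini theorem is false, propositionally. In \emph{MPC}, 2008.
\bibitem{milner} R.~Milner. A complete inference system for a class of regular behaviours. \emph{J. Comput. Syst. Sci.} 28, 1984.
\bibitem{prob} W.~R\'o\.zowski, T.~Kapp\'e, D.~Kozen, T.~Schmid and A.~Silva. Probabilistic guarded KAT modulo bisimilarity: completeness and complexity. In \emph{ICALP}, 2023. Full version: arXiv:2305.01755.
\bibitem{salomaa} A.~Salomaa. Two complete axiom systems for the algebra of regular events. \emph{J. ACM} 13, 1966.
\bibitem{upto} D.~Sangiorgi. On the bisimulation proof method. \emph{Math. Struct. Comput. Sci.} 8, 1998.
\bibitem{coeq} T.~Schmid, T.~Kapp\'e, D.~Kozen and A.~Silva. Guarded Kleene algebra with tests: coequations, coinduction, and completeness. In \emph{ICALP}, 2021.
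\bibitem{gkat} S.~Smolka, N.~Foster, J.~Hsu, T.~Kapp\'e, D.~Kozen and A.~Silva. Guarded Kleene algebra with tests: verification of uninterpreted programs in nearly linear time. In \emph{POPL}, 2020.
\bibitem{weighted} S.~Van Koevering, W.~R\'o\.zowski and A.~Silva. Weighted GKAT: completeness and complexity. In \emph{ICALP}, 2025.
\bibitem{cf} S.~Van Koevering, A.~Silva, C.~Zhang and T.~Kapp\'e. CF-GKAT: a complete calculus for non-local control flow. arXiv:2611.14201, 2026.
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:axioms}}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
Let $\rho_\alpha=1-\mu_\alpha(\acc)$. Let $\nu_\alpha=\mu^-_\alpha/\rho_\alpha$, or $\delta_\bot$ if $\rho_\alpha=0$. Put $u=\nu[g]$, so that $\E(u)=0$. Let $b$ be the disjunction of the atoms with $\rho_\alpha=1$. Choose $r\in(0,1)$ with $r\ge\rho_\alpha$ for all $\alpha\not\le b$, and set
\[
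q_\alpha=1\quad(\alpha\le b),\qquad\qquad q_\alpha=\frac{\rho_\alpha(1-r)}{r(1-\rho_\alpha)}\in[0,1]\quad(\alpha\not\le b).
\]
Let $u'$ be the guarded sum that runs $u\oplus_{q_\alpha}1$ at atom $\alpha$, and let $m=(u')^{[r]}$. Then
\[
(\partial m)_\alpha=\tau_\alpha(\partial u\cdot m)_\alpha+(1-\tau_\alpha)\delta_\acc,\qquad\text{where }\tau_\alpha=\frac{rq_\alpha}{1-r(1-q_\alpha)} .
\]
Here $\tau_\alpha=r$ if $\alpha\le b$, and $\tau_\alpha=\rho_\alpha$ otherwise.

Let $\xi=(\partial u\cdot m)\cdot m^{(b)}$. The distribution $\partial(m^{(b)})_\alpha$ is $\xi_\alpha$ if $\alpha\le b$, and $\delta_\acc$ otherwise. So $\lambda=m\seq m^{(b)}$ satisfies
\[
(\partial\lambda)_\alpha=\rho_\alpha\xi_\alpha+(1-\rho_\alpha)\delta_\acc
\]
at every atom. By S1 and S3, this agrees modulo $\equiv$ with the derivative of $\mu[g\seq\lambda]$. Now apply~\eqref{eq:step}.
\end{proof}

\section{Proofs from Section~\ref{sec:incomplete}}

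\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
Structural induction shows that $\E(e)_\alpha=1$ implies $\Lambda(e)=\emptyset$. In the case of a probabilistic loop, $\E(e^{[r]})_\alpha=1$ forces $r=0$ or $\E(e)_\alpha=1$. It follows that
\begin{equation}\label{eq:sub}
\Lambda(e)\subseteq\Lambda(e^{[r]})\qquad\text{whenever }r>0 .
\end{equation}
We now use induction on the derivation of the equation. By soundness, its two sides are either both relevant or both irrelevant. This settles symmetry and transitivity.

\emph{Congruence.} By Lemma~\ref{lem:relevant}(1), every immediate subexpression that contributes to $\Lambda$ is relevant, so the induction hypothesis applies to it. The condition $\E(e)_\alpha<1$ is invariant under $\equiv$.

\emph{G1--G4, P1--P4, D, S1--S3, S5, S6, S8.} Tests contribute nothing to $\Lambda$. On both sides, the same metavariables for expressions lie in branches taken with positive probability at $\alpha$. So $\Lambda$ is the same union on both sides.

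\emph{S4, S7, L4.} The expressions $0$ and $v$ are irrelevant, and so is $e^{(1)}$ by Lemma~\ref{lem:relevant}(2).

\emph{L1, L3, L5.} The guarded loop on the left is relevant, so $\alpha\not\le b$. Then $\Lambda$ is empty on both sides.

\emph{L2.} If $r=0$, both sets are empty. Otherwise the right side gives $\Lambda(e)\cup\Lambda(e^{[r]})$, and~\eqref{eq:sub} applies.

\emph{L6.} The test $c$ is relevant, so $\alpha\le c$. Suppose first that $rq=0$. Then the right side gives $\emptyset$. So does the left side, because either $r=0$, or $q=0$ and the premise gives $\E(e)_\alpha=1$. Suppose next that $rq>0$. Then $e$ is relevant, and the induction hypothesis for the premise gives $\Lambda(e)=\Lambda(f)$. The right side gives $\Lambda(f)\cup\Lambda(e^{[r]})$, which equals $\Lambda(e^{[r]})$ by~\eqref{eq:sub}.

\emph{F1, F2.} By Lemma~\ref{lem:relevant}(3), we have $\alpha\not\le b$, respectively $r=0$. The induction hypothesis for the premise then gives $\Lambda(g)=\Lambda(f)$. This equals $\Lambda(e^{(b)}\seq f)$, respectively $\Lambda(e^{[0]}\seq f)$.
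\end{proof}

\section{Proofs from Section~\ref{sec: completeness-appendix-target}}
\makeatletter\def\@currentlabel{\ref{sec:complete}}\makeatother\label{sec: completeness-appendix-target}

Lemma~\ref{lem:unique} follows from a stronger statement, which describes all solutions uniformly in the exit.

\begin{lemma}\label{lem:param}
Let either $\cong$ be $\eqB$ and $\mathcal N=\Exp$, or $\cong$ be $\equiv$ and $\mathcal N$ the set of closed expressions. Let $D\subseteq\Der(e)$, and fix a closed expression $\kappa(x)$ for each $x\in\Der(e)\setminus D$. Then there is $g\colon\Der(e)\to\Exp$ with the following property. For all $k\in\mathcal N$ and $s\colon\Der(e)\to\mathcal N$, if
\[
s(x)\cong(\partial x)[s,k]\quad(x\in D)\qquad\text{and}\qquad s(x)\cong\kappa(x)\quad(x\notin D),
\]
then $s\cong g\seq k$ pointwise.
\end{lemma}
\begin{proof}
We use induction on $e$. For tests and return values there is nothing to prove. For an action, take $g(1)=1$ if $1\in D$, and $g(1)=\kappa(1)$ otherwise. For a choice, apply the induction hypothesis to both branches. If $x$ is a derivative of both, either value of $g(x)$ will do.

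Now let $e$ be either a composition $f\seq h$, or a loop with body $f$. In the second case, let $h$ denote the loop itself. Apply the induction hypothesis to $f$, with the set $\{x\mid x\seq h\in D\}$ and the parameters $\kappa(x\seq h)$. This gives a map $g_f$, which does not depend on $s$ or $k$.

Given $s$ and $k$, put $k'=(\partial h)[s,k]$, which lies in $\mathcal N$. Recall that $\partial(x\seq h)=(\partial x\cdot h)\lhd\partial h$. So by~\eqref{eq:laws}, the map $x\mapsto s(x\seq h)$ satisfies the hypotheses for $f$, with exit $k'$. Hence
\begin{equation}\label{eq:inner}
s(x\seq h)\cong g_f(x)\seq k'\qquad(x\in\Der(f)).
\end{equation}

If $e=f\seq h$, the induction hypothesis for $h$ gives $g_h$ with $s\cong g_h\seq k$ on $\Der(h)$. Then $k'\cong(\partial h)[g_h]\seq k$. Take $g=g_h$ on $\Der(h)$, and $g(x\seq h)=g_f(x)\seq(\partial h)[g_h]$ on the remaining derivatives.

If $e=h$ is a loop, then $\partial h=\mu\cdot h$ for some $\mu\in\G(\Der(f))$. So~\eqref{eq:inner} gives $k'\cong\mu[g_f\seq k',k]$. By Lemma~\ref{lem:loop}, there is $\lambda\equiv\mu[g_f\seq\lambda]$. Then $k''=\lambda\seq k$ satisfies the same equation $k''\equiv\mu[g_f\seq k'',k]$. We claim that $k'\cong k''$.
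\begin{itemize}
\item For $\eqB$, this is Lemma~\ref{lem:three} with all three pairs equal to $(k',k'')$.
\item For $\equiv$, the expression $k$ is closed. Let $u=\mu[g_f,k]$. Then $\E(u)=0$, and $k\seq k'\equiv k$ gives $k'\equiv u\seq k'\equiv u\seq k'+_11$. By F1, $k'\equiv u^{(1)}\seq1$. The same argument applies to $k''$.
\end{itemize}
So we can take $g(x\seq h)=g_f(x)\seq\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
First let $X=\langle e\rangle$. It suffices to prove $s\doteq s'$ on $X\cap\Der(e)$. This set contains every state other than $e$, as well as all successors of $e$, so the hypotheses then give agreement at $e$ too. Extend $s$ and $s'$ by $0$ on $\Der(e)\setminus X$. We apply Lemma~\ref{lem:param} to the set $D\cap\Der(e)$, with parameter $0$ on $\Der(e)\setminus X$.

If $\doteq$ is $\eqB$, then $D=X$, and the lemma gives $s\eqB g\seq k\eqB s'$.

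If $\doteq$ is $\approx$, fix a closed $m$. By~\eqref{eq:laws}, the maps $s\seq m$ and $s'\seq m$ satisfy the hypotheses of the lemma for $\equiv$. The exit is $k\seq m$, and the parameters on $X\setminus D$ are $s(x)\seq m$. All these expressions are closed, so $s\seq m\equiv s'\seq m$. Moreover, if $s\sim_ns'$ pointwise, the equations give $s\sim_{n+1}s'$ pointwise. Hence $s\sim s'$, and so $s\approx s'$.

Now let $(X,\gamma)$ be simple with solution $f$, and let $c\in X$. Since $\doteq$ is contained in $\sim$, the map $x\mapsto[f(x)]$ is a homomorphism of automata from $X$ to $Z$. It is injective because $X$ is simple. So each state $x$ of $\langle f(c)\rangle$ is bisimilar to $f(\varphi(x))$ for a unique $\varphi(x)\in X$. The map $\varphi$ is a homomorphism, and $\varphi(f(c))=c$. Therefore $s\circ\varphi$ and $s'\circ\varphi$ satisfy the hypotheses on $\langle f(c)\rangle$, with the set $\varphi^{-1}(D)$. By the first case they agree at $f(c)$, that is, $s(c)\doteq s'(c)$.
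\end{proof}

\end{document}
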